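\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\lk}{\operatorname{lk}}

\begin{document}

\title{\Large\bf A short proof of the lower bound theorem\\ for normal pseudomanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the lower bound theorem for
normal pseudomanifolds, including its equality case. The proof rests on
two counts of edges, and uses neither topology nor the rigidity theory of
frameworks. A variant of the first count extends the inequalities to
simplicial circuits, as conjectured by Cruickshank, Jackson and Tanigawa.
\end{abstract}

\section{Introduction}

The lower bound theorem (LBT) says that a normal pseudomanifold has at
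least as many faces of each dimension as a stacked sphere with the same
dimension and the same number of vertices. From dimension three onwards,
only stacked spheres attain any one of these bounds. The precise
statement is Theorem \ref{LBT} in Section 5.

Walkup \cite{wa} treated manifolds of dimensions three and four, and
Barnette \cite{ba1,ba2} proved the inequalities for simplicial polytopes
and triangulated manifolds. Kalai \cite{ka} settled the equality case for
manifolds by means of the rigidity of frameworks. He deduced from the
absence of stresses that an extremal complex has a chordal graph and no
missing faces of intermediate dimension, and then showed that it is
stacked. Tay \cite{ta} extended the theorem to normal pseudomanifolds, and
Fogelsanger \cite{fo} proved generic rigidity for all minimal cycles. More
recently, Cruickshank, Jackson and Tanigawa \cite{cjt} derived the
equality case from global rigidity; see also the survey
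\cite[Theorem 5.12]{cjjt}.

There are also proofs without frameworks. Blind and Blind \cite{bb} used
shellings to handle polytopes. Gromov \cite[pp.~211--212]{gv} proposed a
counting substitute for rigidity: in dimension $d$, a set $A$ of vertices
which misses some facet should meet at least $(d+1)|A|$ edges. Bagchi and
Datta \cite{bd} built a combinatorial proof of the whole theorem on this
notion. Their argument uses the classification of surfaces, handle
deletion, generalised bistellar moves, the $2$-spheres with at most seven
vertices, and several structural results on stacked spheres.

We keep Gromov's inequality and need none of these tools. Our proof has
two steps. First, we obtain the inequality in every dimension $d\ge2$ by
deleting one vertex from $A$ (Lemma \ref{peel}). Second, we show that for
$d\ge3$ a minimal set attaining equality consists of one vertex, of degree
$d+1$ (Lemma \ref{tight}). Removing such vertices one after another
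exhibits an extremal complex as a stacked sphere.

The first step is a streamlined form of Barnette's argument \cite{ba1}
(see also \cite[\S19]{br}). Working with a simple polytope, he removes
facets one at a time from a connected family, and has to show that the
family can be kept connected. We let the set fall apart, and an extra term
in the inductive statement accounts for the pieces. The count in a vertex
link used in the second step is Gromov's coning and gluing argument (cf.\
\cite[Section 6]{bd}). What we believe to be new is its application to a
minimal extremal set. This is the main simplification, as it replaces the
whole structural analysis of the equality case. The passage from edges to
higher faces is the usual reduction of McMullen, Perles and Walkup (cf.\
\cite{mw}).

Sections 2 and 3 contain the definitions and three elementary lemmas.
Section 4 carries out the two steps, and Section 5 deduces the LBT. No
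outside result is used. Section 6, which the proof does not need, concerns
simplicial circuits.

\section{Preliminaries}

Simplicial complexes are finite, and the empty set counts as a face. We
write $V(X)$ for the vertex set of $X$ and $f_j(X)$ for the number of its
$j$-faces, that is, faces with $j+1$ vertices. The {\em link} of a face
$\tau$ is
$\lk(\tau)=\{\alpha:\alpha\cap\tau=\emptyset,\ \alpha\cup\tau\in X\}$.
A complex is {\em connected} if its edge graph is connected. It is
{\em pure} of dimension $d$ if all its maximal faces are $d$-faces. These
are then its {\em facets}, and its $(d-1)$-faces are its {\em ridges}.

\begin{defn}
For $d\ge1$, a {\em normal $d$-pseudomanifold} is a pure $d$-dimensional
complex in which every ridge lies in exactly two facets and every face of
dimension at most $d-2$, including the empty face, has a connected link.
\end{defn}

Thus the normal $1$-pseudomanifolds are the polygons. For $d\ge2$, it is
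immediate from the definition that the vertex links of a normal
$d$-pseudomanifold are normal $(d-1)$-pseudomanifolds.

\begin{lemma}\label{colour}
Colour the facets of a normal $d$-pseudomanifold $X$ red and blue, using
both colours. Call a face {\em mixed} if it lies in facets of both
colours. Then $X$ has at least two mixed ridges.
\end{lemma}

\begin{proof}
This is clear for a polygon, so let $d\ge2$. Some vertex $x$ is mixed.
Otherwise each vertex would inherit a colour from its facets, adjacent
vertices would have the same colour, and $X$ would be disconnected. Give
each facet $\rho$ of $\lk(x)$ the colour of $\rho\cup\{x\}$. By induction
on $d$, the link has two mixed ridges. Adding $x$ to them gives two mixed
ridges of $X$.
\end{proof}

For $A\subseteq V(X)$, let $e(A)$ be the number of edges with at least one
end in $A$, and let $N(A)$ be the set of vertices outside $A$ with a
neighbour in $A$. So $N(v):=N(\{v\})$ is the vertex set of $\lk(v)$, and
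its size is the {\em degree} of $v$. Connectedness and components of $A$
refer to the graph induced on $A$.

\begin{defn}
A set $A\subseteq V(X)$ is {\em avoidable} if it is non-empty and disjoint
from some facet. Its {\em frontier} $F(A)$ is the set of vertices which
lie both in a facet meeting $A$ and in a facet disjoint from $A$. Note
that $F(A)\subseteq N(A)$.
\end{defn}

The next lemma is a form of the familiar $(d+1)$-connectivity of the edge
graph.

\begin{lemma}\label{frontier}
If $A$ is avoidable in a normal $d$-pseudomanifold, then
$|N(A)|\ge|F(A)|\ge d+1$, and some facet has exactly one vertex in $A$.
\end{lemma}

\begin{proof}
Colour the facets meeting $A$ red and the others blue. Two mixed ridges
have at least $d+1$ vertices between them, all in $F(A)$. The red facet
through a mixed ridge has exactly one vertex in $A$.
\end{proof}

\section{Stacked spheres}

The {\em standard $d$-sphere} consists of the proper subsets of a
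$(d+2)$-set. To {\em star} a new vertex $v$ in a facet $\sigma$ is to
replace $\sigma$ by the faces $\tau\cup\{v\}$, $\tau\subsetneq\sigma$. A
{\em stacked $d$-sphere} is a complex obtained from the standard
$d$-sphere by a sequence of starrings.

A starring increases $f_j$ by $c_j$, where $c_j=\binom{d+1}{j}$ for
$1\le j<d$ and $c_d=d$. So the number of $j$-faces of an $n$-vertex
stacked $d$-sphere is $\binom{d+2}{j+1}+c_j(n-d-2)$, which equals
\begin{equation}\label{phi}
\varphi_j(d,n):=
\begin{cases}
\binom{d+1}{j}n-j\binom{d+2}{j+1} & \text{if } 1\le j<d,\\[1mm]
dn-(d+2)(d-1) & \text{if } j=d.
\end{cases}
\end{equation}
We need only the following well known way of undoing a starring.

\begin{lemma}\label{collapse}
Let $X$ be a normal $d$-pseudomanifold other than the standard sphere,
where $d\ge2$, and let $v$ be a vertex of degree $d+1$. Then $X$ is
obtained by starring $v$ in a facet of a normal $d$-pseudomanifold $Y$.
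\end{lemma}

\begin{proof}
Put $\sigma=N(v)$, and let $\sigma\setminus\{x\}$ be a facet of $\lk(v)$.
For every other $y\in\sigma$, the second facet of $\lk(v)$ through
$\sigma\setminus\{x,y\}$ must be $\sigma\setminus\{y\}$. So $\lk(v)$
consists of all proper subsets of $\sigma$. Moreover $\sigma\notin X$.
Otherwise, colouring the $d+2$ facets inside $\sigma\cup\{v\}$ red and the
rest blue would give no mixed ridge, contrary to Lemma \ref{colour}.

Form $Y$ by deleting the faces containing $v$ and adding $\sigma$. Then
$Y$ is pure. Its ridges lie in two facets each, since a ridge
$\rho\subset\sigma$ merely exchanges $\rho\cup\{v\}$ for $\sigma$. Let
$\tau\in Y$ have dimension at most $d-2$. If $\tau\not\subseteq\sigma$,
its link is unchanged. If $\tau\subseteq\sigma$, the graph of its link
changes by deleting $v$ and making the neighbours of $v$, namely the
vertices of $\sigma\setminus\tau$, pairwise adjacent. This preserves
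connectedness.
\end{proof}

\section{Gromov's inequality and its equality case}

Throughout this section, $X$ is a normal $d$-pseudomanifold with $d\ge2$.

\begin{lemma}\label{peel}
If $A\subseteq V(X)$ is connected and avoidable, then
\[
e(A)\ge(d+1)(|A|-1)+|N(A)|.
\]
\end{lemma}

\begin{proof}
We use induction on $|A|$. By Lemma \ref{frontier}, some facet
$\rho\cup\{v\}$ meets $A$ only in the vertex $v$. Put $M=N(v)\setminus A$,
and let $A_1,\dots,A_k$ be the components of $A\setminus\{v\}$, with $k=0$
if $|A|=1$. An edge meeting $A$ either joins $v$ to $M$ or meets exactly
one $A_i$. So the induction hypothesis gives
\begin{equation}\label{sum}
e(A)=|M|+\sum_i e(A_i)
\ge(d+1)(|A|-1)+|M|+\sum_i\bigl(|N(A_i)|-d-1\bigr).
\end{equation}

The set $A_i\cap N(v)$ is non-empty, as $A$ is connected, and it misses
the facet $\rho$ of $\lk(v)$. By Lemma \ref{frontier} applied in $\lk(v)$,
at least $d$ neighbours of $v$ belong to $N(A_i)$. So does $v$ itself.
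None of these $d+1$ vertices lies in $N(A)\setminus M$. On the other hand,
every vertex of $N(A)\setminus M$ lies in some $N(A_i)$. Hence
\[
|N(A)|-|M|\le\sum_i\bigl(|N(A_i)|-d-1\bigr).
\]
Substituting this in (\ref{sum}) completes the proof.
\end{proof}

\begin{prop}\label{rigid}
Every avoidable set $A\subseteq V(X)$ satisfies $e(A)\ge(d+1)|A|$.
\end{prop}

\begin{proof}
Both sides are additive over the components of $A$. For connected $A$,
combine Lemma \ref{peel} with $|N(A)|\ge d+1$.
\end{proof}

Call an avoidable set $A$ {\em tight} if $e(A)=(d+1)|A|$.

\begin{lemma}\label{tight}
If $d\ge3$, then every tight set contains a vertex of degree $d+1$.
\end{lemma}

\begin{proof}
It suffices to consider a tight set $A$ which is minimal under inclusion.
Let $x\in F(A)$ and put $B=A\cap N(x)$. By the definition of the frontier,
$B$ is avoidable in $\lk(x)$. This link has dimension $d-1\ge2$, so by
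Proposition \ref{rigid} at least $d|B|$ of its edges meet $B$. Another
$|B|$ edges join $x$ to $B$. All these edges meet $A$, and none meets
$A\setminus B$, since their ends lie in $N(x)\cup\{x\}$. Therefore
\[
e(A\setminus B)\le e(A)-(d+1)|B|=(d+1)|A\setminus B|.
\]
If $A\setminus B$ were non-empty, it would be tight by Proposition
\ref{rigid}, contrary to minimality. So $B=A$.

Thus every vertex of $F(A)$ is adjacent to every vertex of $A$. As
$|F(A)|\ge d+1$ and $e(A)=(d+1)|A|$, we must have $|F(A)|=d+1$, and no
other edge meets $A$. So every vertex of $A$ has degree $d+1$.
\end{proof}

\begin{theo}\label{edges}
A normal $d$-pseudomanifold $X$ with $d\ge2$ and $n$ vertices has at least
$(d+1)n-\binom{d+2}{2}$ edges. If $d\ge3$ and equality holds, then $X$ is
a stacked sphere.
\end{theo}

\begin{proof}
Take a facet $\sigma$ and put $A=V(X)\setminus\sigma$. By Proposition
\ref{rigid},
\[
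f_1(X)=\tbinom{d+1}{2}+e(A)\ge\tbinom{d+1}{2}+(d+1)(n-d-1)
=(d+1)n-\tbinom{d+2}{2}.
\]
Suppose that $d\ge3$ and equality holds. Then $A$ is tight, so $X$ has a
vertex of degree $d+1$ by Lemma \ref{tight}. By Lemma \ref{collapse},
either $X$ is the standard sphere or it arises by a starring from a normal
$d$-pseudomanifold $Y$. In the latter case $Y$ has one vertex and $d+1$
edges fewer than $X$, so it also attains equality. By induction on $n$,
$Y$ is stacked, and hence so is $X$.
\end{proof}

\begin{remark}
In the language of \cite{bd}, Proposition \ref{rigid} says that $X$ is
$(d+1)$-rigid, and Theorem \ref{edges} identifies the minimally
$(d+1)$-rigid normal pseudomanifolds for $d\ge3$. The hypothesis $d\ge3$
enters only when Proposition \ref{rigid} is applied to a link. It cannot
be dropped from Lemma \ref{tight}: each facet of the octahedron is a tight
set, but all the degrees are $4$.
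\end{remark}

\section{The LBT for normal pseudomanifolds}

\begin{theo}\label{LBT}
Every normal $d$-pseudomanifold $X$ satisfies
\[
f_j(X)\ge
\begin{cases}
\binom{d+1}{j}f_0(X)-j\binom{d+2}{j+1} & \text{if } 1\le j<d,\\[1mm]
df_0(X)-(d+2)(d-1) & \text{if } j=d.
\end{cases}
\]
When $d\ge3$, equality holds for some $j$ if and only if $X$ is a stacked
sphere, and then it holds for every $j$.
\end{theo}

\begin{proof}
Put $n=f_0(X)$ and $\delta_j(X)=f_j(X)-\varphi_j(d,n)$. We show that
$\delta_j(X)\ge0$ by induction on $d$. For a polygon, $\delta_1=0$. Let
$d\ge2$. Theorem \ref{edges} gives $\delta_1(X)\ge0$, so let $2\le j\le d$.

Write $\varphi_{j-1}(d-1,m)=\alpha m-\beta$. Thus $\alpha=\binom{d}{j-1}$
and $\beta=(j-1)\binom{d+1}{j}$ if $j<d$, while $\alpha=d-1$ and
$\beta=(d+1)(d-2)$ if $j=d$. In both cases $\alpha>0$ and
\[
(j+1)\varphi_j(d,n)=2\alpha\,\varphi_1(d,n)-\beta n.
\]
For $j=d$ this is immediate. For $j<d$ it follows from the identities
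$(d+1)\binom{d}{j-1}=j\binom{d+1}{j}$ and
$(d+2)\binom{d+1}{j}=(j+1)\binom{d+2}{j+1}$. Counting incidences between
vertices and $j$-faces, and using $\sum_v f_0(\lk(v))=2f_1(X)$, we also get
\[
(j+1)f_j(X)=\sum_v f_{j-1}(\lk(v))
=2\alpha f_1(X)-\beta n+\sum_v\delta_{j-1}(\lk(v)).
\]
Subtracting the first equation from the second gives
\[
(j+1)\,\delta_j(X)=2\alpha\,\delta_1(X)+\sum_v\delta_{j-1}(\lk(v)).
\]
Every term on the right is non-negative, so $\delta_j(X)\ge0$.

If $\delta_j(X)=0$ for some $j$, the same formula shows that
$\delta_1(X)=0$. For $d\ge3$, Theorem \ref{edges} then says that $X$ is
stacked. Conversely, by (\ref{phi}), a stacked sphere attains all the
bounds.
\end{proof}

\section{A lower bound conjecture for circuits}

The proof of the LBT is now complete. We close by showing that the method
of Lemma \ref{peel} applies to faces of all dimensions at once, and does
not depend on normality.

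We regard a family $C$ of $(d+1)$-sets as the complex it generates. Let
$\partial C$ be the family of $d$-sets lying in an odd number of its
members. Call $C$ a {\em $d$-cycle} if $\partial C=\emptyset$, and a
{\em $d$-circuit} if it is a minimal non-empty $d$-cycle. Boundaries are
cycles, and so are vertex links of cycles.

Cruickshank, Jackson and Tanigawa \cite[Conjecture 8.3]{cjt} conjectured
that the LBT holds for circuits, and they settled the case $j=1$. They
noted that the reduction of Section 5 does not carry over easily, since a
link in a circuit need not be a circuit. We prove the conjectured
inequalities, but do not treat their equality cases.

We use the well known fact that a non-empty $k$-cycle has at least
$\binom{k+2}{i}$ faces of size $i$, for $0\le i\le k+1$. Indeed, a member
$\rho$ has $\binom{k+1}{i}$ subsets of size $i$, and each of its
$\binom{k+1}{i-1}$ subsets of size $i-1$ extends to a face by a vertex
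outside $\rho$. Applied to a link, this shows that the star of a vertex
(the cone over its link) in a $(d-1)$-cycle has at least $c_j$ faces of
size $j$.

Fix $d\ge2$ and $1\le j\le d$. For a set $A$ of vertices of $C$, let
$m(C,A)$ be the number of $j$-faces of $C$ meeting $A$. Let $L(C,A)$ be the
family of $j$-sets $\tau$ disjoint from $A$ such that $\tau\cup\{a\}$ is a
face of $C$ for some $a\in A$.

\begin{lemma}\label{chain}
Let $C$ be a non-empty proper subfamily of a $d$-circuit. Suppose that
$A\subseteq V(C)$ is connected in the graph of $C$, meets every member of
$C$, and contains no vertex of $\partial C$. Then
$m(C,A)\ge c_j(|A|-1)+|L(C,A)|$.
\end{lemma}

\begin{proof}
We use induction on the number of members of $C$. Since $C$ is not a
cycle, it has a member $\rho\cup\{v\}$ with $\rho\in\partial C$. This
member meets $A$ only in $v$. Let $A_i$ be the components of
$A\setminus\{v\}$, and let $C_i$ consist of the members of $C$ meeting
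$A_i$. Then $C_i$ omits $\rho\cup\{v\}$, it has no vertices in $A$ other
than those of $A_i\cup\{v\}$, and $\partial C_i$ has no vertex in $A_i$.

Let $M$ consist of the sets $\tau\in L(C,A)$ for which $\tau\cup\{v\}$ is
a face of $C$. Let $L_i$ consist of the sets in $L(C_i,A_i)$ which neither
contain $v$ nor belong to $M$. Then $m(C,A)=|M|+\sum_i m(C_i,A_i)$ and
$L(C,A)=M\cup\bigcup_iL_i$. So it suffices to prove that
\begin{equation}\label{piece}
m(C_i,A_i)\ge c_j|A_i|+|L_i|.
\end{equation}

If $v$ is a vertex of $\partial C_i$, its star in $\partial C_i$ has at
least $c_j$ faces of size $j$. All of them lie in
$L(C_i,A_i)\setminus L_i$. So the induction hypothesis for $(C_i,A_i)$
gives (\ref{piece}).

Otherwise, the induction hypothesis applies to $(C_i,A_i\cup\{v\})$. Let
$M_i$ consist of the sets $\tau\in M$ for which $\tau\cup\{v\}$ is a face
of $C_i$. Then $m(C_i,A_i\cup\{v\})=m(C_i,A_i)+|M_i|$, while
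$L(C_i,A_i\cup\{v\})$ contains the disjoint families $M_i$ and $L_i$.
Again (\ref{piece}) follows.
\end{proof}

\begin{theo}
If $Z$ is a $d$-circuit with $d\ge2$ and $n$ vertices, then
$f_j(Z)\ge\varphi_j(d,n)$ for $1\le j\le d$.
\end{theo}

\begin{proof}
Take a member $\sigma$ of $Z$ and a component $A$ of
$V(Z)\setminus\sigma$. Let $C$ consist of the members meeting $A$. Then
$\partial C$ is a non-empty $(d-1)$-cycle with all its vertices in
$\sigma$, so it consists of all the $d$-subsets of $\sigma$. Hence
$C\cup\{\sigma\}$ is a cycle, and therefore equals $Z$. It follows that
$|A|=n-d-1$ and that $L(C,A)$ contains every $j$-subset of $\sigma$. By
Lemma \ref{chain},
\[
f_j(Z)=\tbinom{d+1}{j+1}+m(C,A)
\ge\tbinom{d+1}{j+1}+c_j(n-d-2)+\tbinom{d+1}{j}=\varphi_j(d,n).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bd} B. Bagchi and B. Datta, Lower bound theorem for normal
pseudomanifolds, {\em Expo. Math.} {\bf 26} (2008), 327--351.

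\bibitem{ba1} D. Barnette, A proof of the lower bound conjecture for
convex polytopes, {\em Pacific J. Math.} {\bf 46} (1973), 349--354.

\bibitem{ba2} D. Barnette, Graph theorems for manifolds, {\em Israel J.
Math.} {\bf 16} (1973), 62--72.

\bibitem{bb} G. Blind and R. Blind, Shellings and the lower bound theorem,
{\em Discrete Comput. Geom.} {\bf 21} (1999), 519--526.

\bibitem{br} A. Br{\o}ndsted, {\em An Introduction to Convex Polytopes},
Springer, 1983.

\bibitem{cjjt} J. Cruickshank, B. Jackson, T. Jord\'an and S. Tanigawa,
Rigidity of graphs and frameworks: a matroid theoretic approach,
arXiv:2508.11636.

\bibitem{cjt} J. Cruickshank, B. Jackson and S. Tanigawa, Global rigidity
of triangulated manifolds, arXiv:2204.02503.

\bibitem{fo} A. Fogelsanger, {\em The Generic Rigidity of Minimal Cycles},
Ph.D. thesis, Cornell University, 1988.

\bibitem{gv} M. Gromov, {\em Partial Differential Relations}, Springer,
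1986.

\bibitem{ka} G. Kalai, Rigidity and the lower bound theorem 1,
{\em Invent. Math.} {\bf 88} (1987), 125--151.

\bibitem{mw} P. McMullen and D. W. Walkup, A generalized lower-bound
conjecture for simplicial polytopes, {\em Mathematika} {\bf 18} (1971),
264--273.

\bibitem{ta} T.-S. Tay, Lower-bound theorems for pseudomanifolds,
{\em Discrete Comput. Geom.} {\bf 13} (1995), 203--216.

\bibitem{wa} D. W. Walkup, The lower bound conjecture for 3- and
4-manifolds, {\em Acta Math.} {\bf 125} (1970), 75--107.

\end{thebibliography}

\end{document}
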